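# The injectivity theorem for semi-log canonical pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a proper semi-log canonical pair over $\mathbb C$, let $L$ be a Weil divisor numerically equivalent to $K_X+\Delta$, and let $D$ be an effective Weil divisor supported on $\Delta$. We prove that $H^q(X,\mathcal O_X(L))\to H^q(X,\mathcal O_X(L+D))$ is injective for every $q$. Fujino proved this for simple normal crossing pairs, with $L$ Cartier and $\mathbb R$-linearly equivalent to $K_X+\Delta$. We deduce our result from a theorem that needs no log canonicity and persists under iterated higher direct images.

## 1. Introduction

A variety is a reduced separated scheme of finite type over $\mathbb C$.

### 1.1. Known results

Fujino [F1, Theorem 1.1] proved the following. Let $(X,\Delta)$ be a proper simple normal crossing (snc) pair with $\Delta$ a boundary. Let $L\sim_{\mathbb R}K_X+\Delta$ be Cartier, and let $D\ge 0$ be supported on $\Delta$. Then
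$$H^q(X,\mathcal O_X(L))\longrightarrow H^q(X,\mathcal O_X(L+D))\tag{1}$$
is injective for every $q$. The relative version is [F1, Theorem 6.1]. For smooth $X$ the theorem is due to Esnault–Viehweg [EV] and Ambro [A1], following Kollár [Ko].

Ambro [A3] extended the theorem, with $\mathbb Q$-coefficients and $L,D$ Cartier, to *generalized normal crossing* (GNC) pairs. These are formally modelled on certain unions of coordinate subspaces. Murayama [Mu] extended the GNC theorem to schemes, stacks and analytic spaces. As far as I know, these are the strongest previous forms of Fujino's theorem.

In related directions, Wu [W1, W2] treated pure Hodge modules and Deligne extensions along normal crossing divisors. Chan–Choi–Matsumura [CCM] proved a Kollár-type theorem on snc Kähler spaces.

For klt pairs and Cartier divisors, (1) reduces to the smooth case by a resolution. For general log canonical pairs there are two obstacles.

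- The singularities need not be rational. Pull-back to a resolution can kill the whole source of (1); see Example 6.1.
- The singularities are Du Bois [KK], but need not be Cohen–Macaulay. Surjectivity theorems coming from the Du Bois property therefore do not dualize to (1). Fujino points out this limitation at the end of [F1, §3].

### 1.2. New results

We use Ambro's *weakly log canonical* (wlc) pairs [A2], recalled in §2. They include all log canonical, semi-log canonical (slc) and GNC pairs. Call $(X,\Delta)$, with $\Delta\geq0$, *potentially wlc* if $X$ is covered by open sets $W$ carrying divisors $\Delta_W\ge\Delta|_W$ such that $(W,\Delta_W)$ is wlc. As usual, no divisor has a component inside $\operatorname{Sing}X$.

**Theorem A.** *Let $(X,\Delta)$ be a proper slc pair, or more generally a proper potentially wlc pair. Let $L$ be a Weil divisor with $L\equiv K_X+\Delta$. Let $D$ be an effective Weil divisor with $\operatorname{Supp}D\subset\operatorname{Supp}\Delta$. Then (1) is injective for every $q$.*

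Here $\equiv$ means that the difference is $\mathbb R$-Cartier and numerically trivial. Theorem A improves the theorems of Fujino and Ambro in three ways:

1. No normal crossing or toric local model is assumed, and $X$ need not be Cohen–Macaulay.
2. Neither $L$ nor $D$ need be $\mathbb Q$-Cartier.
3. Numerical equivalence replaces $\mathbb R$-linear equivalence. To my knowledge this is new even for reducible snc varieties.

Theorem A is a special case of a stronger statement. Call an inclusion of coherent sheaves on $X$ **hereditarily injective** if it remains injective after applying
$$R^{q_k}\varphi_{k*}\circ\cdots\circ R^{q_1}\varphi_{1*}$$
for every chain of proper morphisms $X\xrightarrow{\varphi_1}X_1\to\cdots\xrightarrow{\varphi_k}X_k$ and all $q_1,\dots,q_k$.

In §2 we define a coherent subsheaf $\mathcal O_X(L)^{\rm lc}_\Delta\subset\mathcal O_X(L)$. It equals $\mathcal O_X(L)$ if $(X,\Delta)$ is potentially wlc. If $X$ is normal and $L$ is Cartier, it equals $\mathcal J'(X,\Delta)\otimes\mathcal O_X(L)$, where $\mathcal J'$ is the maximal non-lc ideal of [FST].

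**Theorem B.** *Let $X$ be an equidimensional seminormal $S_2$ variety, $\Delta$ any effective $\mathbb R$-divisor, and $L$ a Weil divisor. Assume that either*

- *(a) $X$ is proper and $L\equiv K_X+\Delta$, or*
- *(b) $L\sim_{\mathbb R}K_X+\Delta$.*

*Then for every effective Weil divisor $D$ supported on $\Delta$, the inclusion*
$$\mathcal O_X(L)^{\rm lc}_\Delta\hookrightarrow\mathcal O_X(L+D)$$
*is hereditarily injective.*

**Corollary C.** *Let $X$ be an equidimensional seminormal $S_2$ variety, $\Delta$ an effective $\mathbb R$-divisor, and $L$ a Weil divisor. Let $X\xrightarrow{\varphi}X_1\xrightarrow{\pi}V$ be proper morphisms, and put $T=R^p\pi_*\circ R^q\varphi_*$ for any $p,q$. Let $H$ be an $\mathbb R$-Cartier divisor such that either*

- *(a) $X$ is proper, $H$ is semi-ample, and $L\equiv K_X+\Delta+H$, or*
- *(b) $H$ is semi-ample over $V$, and $L\sim_{\mathbb R}K_X+\Delta+H$ locally over $V$.*

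*Then the following hold.*

1. *Suppose $(X,\Delta)$ is potentially wlc. Let $D$ be any effective Weil divisor, and let $D^\flat$ be the reduced sum of its components not contained in $\operatorname{Supp}\Delta$. Then the maps from $T\mathcal O_X(L)$ to $T\mathcal O_X(L+D^\flat)$ and to $T\mathcal O_X(L+D)$ have the same kernel.*
2. *Suppose $(X,\Delta)$ is wlc. Let $D\geq 0$ be a Weil divisor and $D'\ge0$ an $\mathbb R$-divisor. Assume that $D+D'$ is equivalent to $tH$ for some $t>0$, in the sense of (a) or (b) respectively, and that its support contains no lc center. Then $T\mathcal O_X(L)\to T\mathcal O_X(L+D)$ is injective.*
3. *Suppose $X$ is normal and $L$ is Cartier. Let $Z$ be the subscheme defined by $\mathcal J'(X,\Delta)$. Then $T\mathcal O_X(L)\to T\mathcal O_Z(L)$ is surjective.*

Part 1 removes the support hypothesis on $D$. Part 2 is Kollár's injectivity theorem for slc pairs and their higher direct images; compare [F2, Theorem 3.4] for snc pairs. Part 3 extends Ambro's extension theorem [A1, Theorem 6.2] from $H^0$ to all degrees. All our results are algebraic; we do not treat the other categories of [Mu] or [CCM].

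### 1.3. Method and credit

We realize $\mathcal O_X(L)^{\rm lc}_\Delta$ as the lowest Hodge piece of a single mixed Hodge module on $X$ itself. The underlying $\mathcal D$-module contains every $\mathcal O_X(L+D)$, and Saito's strictness theorem then gives injectivity.

Factoring a Hodge-theoretic injection through a sheaf with poles is the idea of [EV] and [A1]. The use of the lowest Hodge piece comes from Saito [S3]. Its relation to logarithmic forms on singular spaces appears in [KS]. Unitary twists are used in [W2], and the sheaf of forms with equal residues comes from [A2].

## 2. Divisors and the log canonical subsheaf

### 2.1. Conventions

Let $X$ be seminormal, $S_2$ and of pure dimension $n\ge1$, with normalization $\nu:\bar X\to X$. There is an open set $X^\circ$, with complement of codimension at least two, that is analytically locally isomorphic to
$$(\text{the union of the coordinate axes in }\mathbb C^e)\times\mathbb C^{n-1},\qquad e\ge1;$$
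see [LV]. This description and $S_2$ are all we use. Normal varieties have $e=1$, and demi-normal varieties have $e\le2$.

Let $C$ be the union of the codimension one components of $\operatorname{Sing}X$, and let $\bar C\subset\bar X$ be the reduced divisor over it. Over $X^\circ$, the varieties $\bar X$, $\bar C$ and $C$ are smooth, and $\bar C\to C$ is finite étale.

A *divisor* on $X$ has no component in $C$. For a Weil divisor $L$, the sheaf $\mathcal O_X(L)$ consists of the rational functions $g$ that are regular at the generic points of $C$ and satisfy $\operatorname{div}g+L\ge0$ at all other codimension one points. Every line bundle is isomorphic to such a sheaf. *Principal* divisors are those of rational functions that are units at the generic points of $X$ and $C$. Cartier divisors are the locally principal ones. We define $\mathbb R$-Cartier divisors and $\sim_{\mathbb R}$ by real linear combinations. A bar denotes the corresponding divisor on $\bar X$.

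On $X^\circ$, let
$$\Omega\subset\nu_*\omega_{\bar X}(\bar C)$$
be the subsheaf of forms whose residue on $\bar C$ is pulled back from $C$. It is invertible: in the local model it is generated by the form equal to $\frac{dz_i}{z_i}\wedge dw_1\wedge\dots\wedge dw_{n-1}$ on the $i$-th branch.

Fix a rational section $\eta$ generating $\Omega$ at the generic points of $X$ and $C$, and let $K_X$ be its divisor. If $X$ is demi-normal, then $\Omega^{\otimes2}\simeq\omega_{X^\circ}^{\otimes2}$. So $K_X$ agrees with the usual canonical class up to $2$-torsion, which affects none of our hypotheses. On birational models $Y$ of $\bar X$ we always take $K_Y=\operatorname{div}_Y\eta$.

The pair $(X,\Delta)$ is *wlc* if $\Delta\ge0$, $K_X+\Delta$ is $\mathbb R$-Cartier, and $(\bar X,\bar C+\bar\Delta)$ is log canonical. Its lc centers are the images of those of $(\bar X,\bar C+\bar\Delta)$. For demi-normal $X$, wlc means slc.

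### 2.2. The subsheaf

Let $\Delta\ge0$, let $L$ be a Weil divisor, and suppose that
$$P:=L-K_X-\Delta$$
is $\mathbb R$-Cartier.

**Definition.** A section $g\in\Gamma(W,\mathcal O_X(L))$ belongs to $\mathcal O_X(L)^{\rm lc}_\Delta$ if
$$(\bar X,\ \bar C+\bar\Delta-\bar L-\operatorname{div}g)$$
is sub-log canonical over $W$, on every component where $g\not\equiv0$.

The log canonical divisor of this pair is $-\nu^*P-\operatorname{div}g$, which is $\mathbb R$-Cartier. The log discrepancy of a prime divisor $E$ over $\bar X$ is
$$a_E(g)=1+\operatorname{ord}_E(g\eta)+\operatorname{ord}_E(P).\tag{2}$$

**Lemma 2.1.** *If $(X,\Delta)$ is potentially wlc, then $\mathcal O_X(L)^{\rm lc}_\Delta=\mathcal O_X(L)$. If $X$ is normal and $L$ is Cartier, then $\mathcal O_X(L)^{\rm lc}_\Delta=\mathcal J'(X,\Delta)\otimes\mathcal O_X(L)$.*

*Proof.* For a section $g$ of $\mathcal O_X(L)$ we have $\bar L+\operatorname{div}g\ge0$. Hence locally
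$$\bar C+\bar\Delta-\bar L-\operatorname{div}g\le\bar C+\bar\Delta_W.$$
Monotonicity of discrepancies gives the first claim.

For the second, we may assume $L=0$. Take a log resolution $f$ and write $K_Y+\sum d_EE=f^*(K_X+\Delta)$. By [F1, Definition 5.3.1], $\mathcal J'$ consists of the regular functions $g$ with $\operatorname{ord}_Eg\ge d_E-1$ for all $E$ in this sum. These inequalities are necessary for $(X,\Delta-\operatorname{div}g)$ to be sub-lc. They are sufficient because they bound $\sum d_EE-\operatorname{div}_Yg$ above by a reduced snc divisor. ∎

Shrink $X^\circ$, keeping its complement of codimension at least two, so that $L$ is Cartier on it. Put
$$U=X^\circ\setminus\operatorname{Supp}\Delta,\qquad \bar U=\nu^{-1}(U),\qquad U_0=U\setminus C,$$
and let $j:U\hookrightarrow X$ be the inclusion. On $U$, the divisor $P=L-K_X$ is Cartier.

Choose a resolution $Y\to\bar X$ that is an isomorphism over $\bar U$ and such that $\Sigma=Y\setminus U_0$ is an snc divisor. Let $f:Y\to X$ be the composite.

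**Lemma 2.2.** *As sheaves of rational functions,*
$$\mathcal O_X(L)^{\rm lc}_\Delta=j_*\mathcal O_U(L)\ \cap\ f_*\mathcal O_Y\bigl(K_Y+\Sigma+\lfloor f^*P\rfloor\bigr).\tag{3}$$
*In particular this sheaf is coherent.*

*Proof.* Work over an open set of $X$, and let $g$ be a section of $j_*\mathcal O_U(L)$. Ignore the components on which $g$ vanishes identically. Put
$$B=-\operatorname{div}_Y(g\eta)-f^*P.$$
Then $B\le0$ on $U_0$, and $g$ lies in the second sheaf on the right of (3) exactly when $B\le\Sigma$. By (2), the numbers $a_E(g)$ are the log discrepancies of $(Y,B)$.

If $g$ lies in the left side, all coefficients of $B$ are at most $1$. Hence $B\le\Sigma$.

Conversely, suppose $B\le\Sigma$. Then $(Y,B)$ is sub-lc, so all $a_E(g)\ge0$. It remains to show that $g$ is a section of $\mathcal O_X(L)$. The only codimension one points outside $U$ are the generic points of components $E$ of $\Delta$. For these, (2) gives
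$$\operatorname{ord}_Eg+\operatorname{coeff}_EL\ \ge\ \operatorname{coeff}_E\Delta-1\ >\ -1 .$$
The left side is an integer, so it is nonnegative. ∎

**Lemma 2.3.** *To prove Theorem B, we may assume that for some integer $m>0$ the divisor $mP$ is Cartier and numerically trivial in case (a), and principal in case (b).*

*Proof.* Write $P=\sum_{i=1}^s r_iP_i$, where the $P_i$ are numerically trivial Cartier divisors in case (a) and principal divisors in case (b). In case (a) this is possible because numerical triviality of a real combination of Cartier divisors is a system of rational linear equations on the coefficients.

Let $\Lambda\subset\mathbb R^s$ be the smallest affine subspace defined over $\mathbb Q$ that contains $r=(r_i)$. Choose a rational point $r'\in\Lambda$ close to $r$, and put
$$P'=\sum r_i'P_i,\qquad \Delta'=L-K_X-P'.$$
The coefficients of $f^*P$ are the values at $r$ of finitely many integral linear forms. A form with a rational value at $r$ is constant on $\Lambda$. The remaining values are irrational and change only slightly.

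Hence $\lfloor f^*P'\rfloor=\lfloor f^*P\rfloor$, and $\Delta'$ is effective with the same support as $\Delta$. By (3), $\mathcal O_X(L)^{\rm lc}_{\Delta'}=\mathcal O_X(L)^{\rm lc}_\Delta$. Replace $\Delta$ by $\Delta'$. ∎

## 3. An injectivity principle for mixed Hodge modules

### 3.1. Results used from Saito's theory

We use algebraic right $\mathcal D$-modules. On a singular variety $X$, a filtered $\mathcal D$-module is a compatible system of filtered $\mathcal D_Z$-modules, indexed by closed embeddings $W\subset Z$ of open subsets of $X$ into smooth varieties [S4, 1.3]. No global embedding is needed.

A coherent sheaf $G$ on $X$ has an *induced module* $\operatorname{Ind}G$, given in each embedding by $G\otimes_{\mathcal O_Z}\mathcal D_Z$. This is the functor $\mathrm{DR}_X^{-1}$ of [S4]. If $G$ is filtered, $\operatorname{Ind}G$ carries the tensor product filtration.

For a $\mathcal D$-module $M$, put
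$$M^\natural=\mathcal Hom_{\mathcal D}(\operatorname{Ind}\mathcal O_X,M).$$
In an embedding $W\subset Z$, this is the subsheaf of $M$ annihilated by the ideal of $W$. Extension of scalars gives
$$\operatorname{Hom}_{\mathcal D}(\operatorname{Ind}G,M)=\operatorname{Hom}_{\mathcal O_X}(G,M^\natural).\tag{4}$$

We use algebraic mixed Hodge modules with real coefficients [S1, S2]; for the coefficient field see [S4, 1.4] and [S5]. As in [PPS], we equip them with an endomorphism $J$ satisfying $J^2=-1$. Let $\mathsf H(X)$ be the category of such pairs. The *underlying filtered $\mathcal D$-module* of a pair is the $\sqrt{-1}$-eigenspace of $J$, and we denote it by the same letter as the pair. It is a functorial direct summand, so Saito's results apply to it.

Let $\mathsf H_0(X)$ consist of the objects $M$ with $F_{-1}M=0$. For these, $F_0M$ is a coherent $\mathcal O_X$-submodule of $M^\natural$ [S4, 1.3]. We use the following standard facts.

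**(H1)** The category $\mathsf H(X)$ is abelian, the functor to $\mathcal D$-modules is exact, and all morphisms are strict for $F$ [S4, 1.4].

**(H2)** Direct images exist on the derived categories. They are compatible with composition and with direct images of $\mathcal D$-modules [S2, §4]. They are exact for finite morphisms and for affine open immersions. For any open immersion $j$, we have $\mathcal H^ij_*=0$ for $i<0$, and on underlying $\mathcal D$-modules $\mathcal H^0j_*$ is the sheaf-theoretic direct image. In particular,
$$(\mathcal H^0j_*M)^\natural=j_*(M^\natural).$$

**(H3)** For a proper morphism $\varphi$, the filtered direct image $\varphi_+(M,F)$ of a mixed Hodge module is strict, and its cohomology modules underlie $\mathcal H^q\varphi_*M$ ([S2, 2.14 and §4], [S4, Theorem 0.1]). For a filtered coherent sheaf $G$ there is a natural isomorphism $\varphi_+\operatorname{Ind}G\simeq\operatorname{Ind}R\varphi_*G$ [S4, 1.2–1.3].

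**(H4)** Let $A$ be a vector bundle with a regular flat connection on a smooth variety $U_0$. Assume that its monodromy is unitary and its local monodromies at infinity are finite. Regard its local system as a real variation of Hodge structure of type $(0,0)$, with $J$ given by multiplication by $\sqrt{-1}$. After a Tate twist by $\dim U_0$, this defines an object
$$\mathbb V(A)\in\mathsf H_0(U_0),\qquad \mathbb V(A)=F_0\mathbb V(A)=\omega_{U_0}\otimes A.$$
The construction is functorial in $A$ and commutes with finite étale direct images.

Let $k:U_0\hookrightarrow Y$ be the complement of an snc divisor $\Sigma$ in a smooth variety. Let $A_Y$ be Deligne's extension of $A$ whose residues have eigenvalues in $[0,1)$. Then [S2, 3.10–3.11]
$$k_*\mathbb V(A)\in\mathsf H_0(Y),\qquad F_0k_*\mathbb V(A)=\omega_Y(\Sigma)\otimes A_Y.$$
If $\Sigma$ is smooth and the connection on $A_Y$ has no poles, there is the localization sequence
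$$0\to\mathbb V(A_Y)\to k_*\mathbb V(A)\to\mathbb V(A_Y|_\Sigma)\to0 .$$
On $F_0$, its last map is the Poincaré residue. Here and below we omit direct images by closed immersions from the notation.

### 3.2. The principle

**Proposition 3.1.** *Let $X$ be any variety and let $M\in\mathsf H_0(X)$.*

1. *For $\varphi:X\to X'$ proper, $\mathcal H^q\varphi_*M$ lies in $\mathsf H_0(X')$, and $F_0\mathcal H^q\varphi_*M=R^q\varphi_*F_0M$.*
2. *If $G$ is coherent and $F_0M\subset G\subset M^\natural$, then $F_0M\hookrightarrow G$ is hereditarily injective.*

*Proof.* Part 1 is due to Saito (cf. [S3]). We recall the argument because we need the precise identification.

Put $S=F_0M$ and $M'=\mathcal H^q\varphi_*M$, and place $S$ in filtration degree $0$. By (4), the inclusion $S\subset M^\natural$ gives a filtered morphism
$$u:\operatorname{Ind}S\to M,$$
which is an isomorphism on $F_p$ for $p\le0$. The step $F_p$ of a filtered direct image involves only the steps $F_{p'}$ with $p'\le p$ of the source [S4, 1.3, Remarks (iii), (iv)]. So $\varphi_+u$ is a quasi-isomorphism on $F_p$ for $p\le0$. By (H3),
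$$F_{-1}\varphi_+M\simeq0,\qquad F_0\varphi_+M\simeq R\varphi_*S.$$
Strictness says that $\mathcal H^q(F_p\varphi_+M)\to M'$ is injective with image $F_pM'$. Thus $F_{-1}M'=0$. Moreover, the map
$$R^q\varphi_*S\longrightarrow M'^\natural\tag{5}$$
adjoint to $\mathcal H^q\varphi_+u:\operatorname{Ind}(R^q\varphi_*S)\to M'$ is an isomorphism onto $F_0M'$. This proves part 1.

For part 2, filter $G$ by $G\cap F_\bullet M$. Then $u$ factors as $\operatorname{Ind}S\to\operatorname{Ind}G\to M$. Applying $\mathcal H^q\varphi_+$, (H3) and (4), we see that (5) factors as
$$R^q\varphi_*S\longrightarrow R^q\varphi_*G\longrightarrow M'^\natural .$$
Let $G'$ be the image of the second map. It is coherent, and $F_0M'\subset G'\subset M'^\natural$. The composite
$$R^q\varphi_*S\to R^q\varphi_*G\to G'\tag{6}$$
is identified with the inclusion $F_0M'\subset G'$.

Now use induction on the length of the chain of proper morphisms, the case of length zero being trivial. Take $\varphi=\varphi_1$ and $q=q_1$. By the induction hypothesis for $(M',G')$, the composite (6) stays injective under the remaining functors. Therefore so does its first arrow. ∎

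When $X$ is proper and embedded in a smooth variety $Z$, and $X'$ is a point, the argument is simply this: the map $S=F_0\mathrm{DR}_Z(M)\to\mathrm{DR}_Z(M)$ is injective on hypercohomology, and it factors through $G$.

## 4. Proof of Theorems A and B

Keep the notation $U,\bar U,U_0,j,f:Y\to X,\Sigma$ of §2.2, and take $m$ as in Lemma 2.3. Put
$$C_U=C\cap U,\qquad \bar C_U=\bar C\cap\bar U=\Sigma\cap\bar U,$$
and define the line bundles
$$A=\mathcal O_U(P),\qquad A_Y=\mathcal O_Y(\lfloor f^*P\rfloor).$$
Then $f^{-1}(U)=\bar U$, $A_Y|_{\bar U}=\nu^*A$, and $\Omega|_U\otimes A=\mathcal O_U(L)$.

### Step 1. A unitary connection

We first give $f^*\mathcal O_X(mP)$ a unitary flat connection $\nabla^{(m)}$.

In case (b), choose a trivialization of $\mathcal O_X(mP)$ on $X$ and use the resulting trivial connection.

In case (a), $Y$ is smooth and proper, and the bundle is numerically trivial. Its real first Chern class therefore vanishes. The $\partial\bar\partial$-lemma, which holds on smooth proper varieties, gives a flat Hermitian metric. The associated holomorphic connection is algebraic by GAGA.

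We will also use that a line bundle on a smooth proper variety has *at most one* unitary flat connection. Indeed, the logarithm of the ratio of two flat metrics is pluriharmonic, hence locally constant.

The fractional part $\{f^*P\}$ is supported on $\Sigma$, and
$$A_Y^{\otimes m}=f^*\mathcal O_X(mP)\otimes\mathcal O_Y(-m\{f^*P\}).$$
So $\nabla^{(m)}$ induces a logarithmic connection on $A_Y^{\otimes m}$, whose residues are the coefficients of $m\{f^*P\}$. Let $\nabla$ be the unique logarithmic connection on $A_Y$ having this as its $m$-th tensor power.

The connection $\nabla$ is flat and has no poles on $\bar U$. Its residues are the coefficients of $\{f^*P\}$, which lie in $[0,1)\cap\mathbb Q$. On $\bar U$ it is unitary and regular, with finite local monodromies at infinity. In case (a) this follows because $Y$ is proper, and in case (b) because its $m$-th power is trivial. Hence (H4) applies, and $A_Y$ is the Deligne extension occurring there.

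### Step 2. Descent along the conductor

We claim that the restriction of $\nabla$ to $\nu^*A|_{\bar C_U}$ is pulled back from a flat connection on $A_C:=A|_{C_U}$.

By étale descent, it suffices to show that the two pull-backs to $R=\bar C_U\times_{C_U}\bar C_U$ agree. This can be checked on $m$-th powers. In case (b) it is clear, since the trivialization comes from $X$.

In case (a), choose a smooth compactification $\bar R$ of $R$ on which the two projections extend to morphisms $p_1,p_2:\bar R\to Y$. The maps $fp_1$ and $fp_2$ agree on $R$, hence on $\bar R$. Thus $p_1^*\nabla^{(m)}$ and $p_2^*\nabla^{(m)}$ are unitary flat connections on the same line bundle on $\bar R$. They agree by the uniqueness noted in Step 1. This proves the claim.

Consequently $A_C$ is a flat subbundle of the unitary flat bundle $\nu_*\nu^*A_C$ on $C_U$. Put
$$Q=(\nu_*\nu^*A_C)/A_C.$$
This flat bundle again satisfies the hypotheses of (H4).

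### Step 3. The module of logarithmic forms

Let $k:U_0\hookrightarrow Y$ be the inclusion. It is affine, and $h=fk:U_0\to X$ is an open immersion. Define
$$N=\mathcal H^0h_*\mathbb V(A|_{U_0})=\mathcal H^0f_*\bigl(k_*\mathbb V(A|_{U_0})\bigr).$$
By (H4) and Proposition 3.1(1), $N\in\mathsf H_0(X)$ and
$$F_0N=f_*\bigl(\omega_Y(\Sigma)\otimes A_Y\bigr)=f_*\mathcal O_Y\bigl(K_Y+\Sigma+\lfloor f^*P\rfloor\bigr).\tag{7}$$
Since $h$ factors through $j$, (H2) also gives
$$N=\mathcal H^0j_*(N|_U).\tag{8}$$

### Step 4. Imposing the residue condition

Over $U$, the morphism $f$ is the finite morphism $\nu$, and $\Sigma$ is the smooth divisor $\bar C_U$. Push forward the residue map of (H4), and compose it with the quotient map of Step 2. This gives a morphism in $\mathsf H_0(U)$:
$$\rho:\ N|_U\longrightarrow\nu_*\mathbb V(\nu^*A_C)=\mathbb V(\nu_*\nu^*A_C)\longrightarrow\mathbb V(Q).$$
Put $M_U=\ker\rho$. By (H1), $F_0M_U$ consists of the sections of $\nu_*\omega_{\bar U}(\bar C_U)\otimes A$ whose residue lies in $\omega_{C_U}\otimes A_C$. By the definition of $\Omega$,
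$$F_0M_U=\Omega|_U\otimes A=\mathcal O_U(L).\tag{9}$$

### Step 5. Conclusion

Put $M=\mathcal H^0j_*M_U$. By (8) and (H2), $M$ is a subobject of $N$. Its local sections are exactly those sections of $N$ whose restriction to $U$ lies in $M_U$.

By strictness, $F_pM=M\cap F_pN$. Hence $M\in\mathsf H_0(X)$, and (7), (9) and Lemma 2.2 give
$$F_0M=F_0N\cap j_*\mathcal O_U(L)=\mathcal O_X(L)^{\rm lc}_\Delta .$$
Since $D$ does not meet $U$, we have inclusions
$$F_0M\ \subset\ \mathcal O_X(L+D)\ \subset\ j_*\mathcal O_U(L)\ \subset\ j_*(M_U^\natural)\ =\ M^\natural .$$
Their composite is the natural inclusion $F_0M\subset M^\natural$. Indeed, this holds over $U$, and a map to $j_*(M_U^\natural)$ is determined by its restriction to $U$.

Proposition 3.1(2), with $G=\mathcal O_X(L+D)$, proves Theorem B. ∎

Theorem A follows from Theorem B(a) and Lemma 2.1, using the morphism $X\to\operatorname{Spec}\mathbb C$. ∎

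## 5. Proof of Corollary C

In case (b) the statements are local on $V$. We may therefore assume that $V$ is affine, that $H$ is semi-ample, and that the linear equivalences hold on $X$.

In both cases we can write $H\sim_{\mathbb R}\sum c_iH_i$, where $0<c_i<1$ and the $H_i$ are general members of base point free systems. Apply Bertini's theorem on log resolutions, using a finite cover of $X$ in the potentially wlc case. It shows that adding $\sum c_iH_i$ to $\Delta$ preserves the potentially wlc property and, in part 3, leaves $\mathcal J'(X,\Delta)$ unchanged. It also leaves $D^\flat$ unchanged. So in parts 1 and 3 we may assume $H=0$.

*Part 1.* Put $\Delta_1=\Delta+D^\flat$, $L_1=L+D^\flat$ and $\mathcal L_1=\mathcal O_X(L_1)^{\rm lc}_{\Delta_1}$. The pair $(X,\Delta_1)$ need not be potentially wlc. Since $\Delta_1-L_1=\Delta-L$, the definition and Lemma 2.1 give
$$\mathcal O_X(L)\subset\mathcal L_1\subset\mathcal O_X(L+D^\flat)\subset\mathcal O_X(L+D).$$
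The divisor $D-D^\flat$ is effective and supported on $\Delta_1$. By Theorem B, $T\mathcal L_1\to T\mathcal O_X(L+D)$ is injective.

So a section of $T\mathcal O_X(L)$ that vanishes in $T\mathcal O_X(L+D)$ already vanishes in $T\mathcal L_1$, and hence in $T\mathcal O_X(L+D^\flat)$. The reverse inclusion of kernels is clear.

*Part 2.* The divisor $D+D'$ is $\mathbb R$-Cartier and contains no lc center. Hence $(X,\Delta_\varepsilon)$ is wlc for $\Delta_\varepsilon=\Delta+\varepsilon(D+D')$ and $0<\varepsilon\ll1$. Moreover, $L$ is equivalent to $K_X+\Delta_\varepsilon+(1-\varepsilon t)H$. Apply part 1 to $\Delta_\varepsilon$, for which $D^\flat=0$.

*Part 3.* By Lemma 2.1 and Theorem B with $D=0$, the inclusion $\mathcal J'\otimes\mathcal O_X(L)\subset\mathcal O_X(L)$ is hereditarily injective. The long exact sequence for $\varphi_*$ therefore breaks into short exact sequences
$$0\to R^q\varphi_*(\mathcal J'\otimes\mathcal O_X(L))\to R^q\varphi_*\mathcal O_X(L)\to R^q\varphi_*\mathcal O_Z(L)\to0 .$$
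The first map stays injective under every $R^p\pi_*$. Hence the second stays surjective under every $R^p\pi_*$. ∎

## 6. Sharpness

In this section $E$ is an elliptic curve.

**Example 6.1 (resolutions and the open complement lose cohomology).** For snc and GNC pairs, the injectivity theorem is equivalent to the injectivity of the restriction map
$$H^q(X,\mathcal O_X(L))\to H^q(X\setminus\operatorname{Supp}\Delta,\mathcal O_X(L)),$$
which is the form used in [A1, A3]. We show that this form is false for log canonical pairs, even with $L$ Cartier.

Let $\mathcal A$ be a very ample line bundle on $E$. Let $p:Y=\mathbb P(\mathcal O_E\oplus\mathcal A\oplus\mathcal A)\to E$ be the bundle of quotients, with tautological class $\xi$. The three summands give divisors $T_0\sim\xi$ and $T_1,T_2\sim\xi-p^*\mathcal A$, and
$$K_Y+T_1+T_2\sim-\xi.$$
The curve $\Gamma=T_1\cap T_2\simeq E$ is disjoint from $T_0$. Any curve of $\xi$-degree zero has negative intersection with $T_1$ and $T_2$, so it equals $\Gamma$. Hence the free class $\xi$ defines a small contraction $f:Y\to X$ of $\Gamma$, with $X$ normal and projective.

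Put $\Delta=f_*(T_1+T_2)$ and $L=-f_*T_0$. Then $L\sim K_X+\Delta$ is Cartier, and $(X,\Delta)$ is log canonical.

All cohomology of $\mathcal O_Y(f^*L)=\mathcal O_Y(-\xi)$ vanishes. The fibers of $f$ have dimension at most one, so the skyscraper sheaf $R^1f_*\mathcal O_Y$ surjects onto $H^1(\Gamma,\mathcal O_\Gamma)\ne0$. The Leray spectral sequence now gives
$$H^2(X,\mathcal O_X(L))\simeq H^0\bigl(X,R^1f_*\mathcal O_Y\otimes\mathcal O_X(L)\bigr)\ne0 .$$
Restriction to $X\setminus\operatorname{Supp}\Delta$ factors through $H^2(Y,\mathcal O_Y(f^*L))=0$, so it is the zero map. Passing to a common resolution shows that pull-back to any resolution of $X$ is also zero.

Nevertheless, by Theorem A, this group injects into $H^2(X,\mathcal O_X(L+D))$ for every $D\ge0$ supported on $\Delta$.

**Example 6.2 (the subsheaf in Theorem B is needed).** Let $0\to\mathcal O_E\to\mathcal E\to\mathcal O_E\to0$ be the nonsplit extension. Let $X=\mathbb P(\mathcal E)$, and let $S$ be the corresponding section, so that $K_X\sim-2S$. Take $\Delta=2S$, $L=0$ and $D=S$. For $q=1$, the map (1) is $H^1(E,\mathcal O_E)\to H^1(E,\mathcal E)$. It is zero because the extension does not split. So $\mathcal O_X(L)^{\rm lc}_\Delta$ cannot be replaced by $\mathcal O_X(L)$ in general.

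**Example 6.3 (relative numerical equivalence is not enough).** Let $\pi:X=E\times E\to E$ be the second projection. Let $L$ be the diagonal minus $\{0\}\times E$, and let $\Delta=\pi^{-1}(0)$. Then $L$ is numerically equivalent to $K_X+\Delta$ over $E$. But $R^1\pi_*\mathcal O_X(L)$ is a nonzero sheaf supported at $0$, so its map to $R^1\pi_*\mathcal O_X(L+a\Delta)$ is zero for $a\gg0$. Thus $\sim_{\mathbb R}$ in Corollary C(b) cannot be weakened to numerical equivalence over $V$.

## References

[A1] F. Ambro, *An injectivity theorem*, Compos. Math. 150 (2014), 999–1023.

[A2] F. Ambro, *On toric face rings II*, arXiv:1705.02760.

[A3] F. Ambro, *An injectivity theorem II*, arXiv:1804.06337.

[CCM] T. O. M. Chan, Y.-J. Choi, S. Matsumura, *An injectivity theorem on snc compact Kähler spaces*, arXiv:2307.12025.

[EV] H. Esnault, E. Viehweg, *Lectures on vanishing theorems*, DMV Seminar 20, Birkhäuser, 1992.

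[F1] O. Fujino, *Injectivity theorems*, arXiv:1303.2404.

[F2] O. Fujino, *Vanishing theorems*, arXiv:1202.4200.

[FST] O. Fujino, K. Schwede, S. Takagi, *Supplements to non-lc ideal sheaves*, RIMS Kôkyûroku Bessatsu B24 (2011).

[KK] J. Kollár, S. Kovács, *Log canonical singularities are Du Bois*, J. Amer. Math. Soc. 23 (2010), 791–813.

[Ko] J. Kollár, *Higher direct images of dualizing sheaves I*, Ann. of Math. 123 (1986).

[KS] S. Kebekus, C. Schnell, *Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities*, J. Amer. Math. Soc. 34 (2021).

[LV] J. Leahy, M. Vitulli, *Weakly normal varieties: the multicross singularity and some vanishing theorems on local cohomology*, Nagoya Math. J. 83 (1981).

[Mu] T. Murayama, *Injectivity theorems and cubical descent for schemes, stacks, and analytic spaces*, arXiv:2406.10800.

[PPS] G. Pareschi, M. Popa, C. Schnell, *Hodge modules on complex tori and generic vanishing for compact Kähler manifolds*, Geom. Topol. 21 (2017).

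[S1] M. Saito, *Modules de Hodge polarisables*, Publ. RIMS 24 (1988).

[S2] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).

[S3] M. Saito, *On Kollár's conjecture*, Proc. Sympos. Pure Math. 52, Part 2 (1991).

[S4] M. Saito, *Mixed Hodge complexes on algebraic varieties*, Math. Ann. 316 (2000); arXiv:math/9906088.

[S5] M. Saito, *On the definition of mixed Hodge modules*, arXiv:1307.2140.

[W1] L. Wu, *Vanishing and injectivity theorems for Hodge modules*, Trans. Amer. Math. Soc. 369 (2017), 7719–7736.

[W2] L. Wu, *Vanishing and injectivity for $\mathbb R$-Hodge modules and $\mathbb R$-divisors*, arXiv:1809.03469.
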